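# A short proof that elementwise bounded functors have only the Barr extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Hofmann, Nora, Schröder and Wild proved that an elementwise bounded set functor, in particular an accessible one, extends to the category of relations if and only if it preserves weak pullbacks, and that the Barr extension is then its only extension. We give a self-contained proof of about a page. Apart from two classical calculations, which we include, it consists of modifying one relation outside the support of one element. The same device gives a short proof of their second result, that the powerset functor has exactly three extensions. It also shows that extensions of elementwise bounded functors to quantale-valued relations are automatically monotone.

## 1. Introduction

Let $F\colon\mathbf{Set}\to\mathbf{Set}$ be a functor, and identify functions with their graphs. An *extension* of $F$ is a functor $E\colon\mathbf{Rel}\to\mathbf{Rel}$ with $EX=FX$ for all sets $X$ and $Ef=Ff$ for all functions $f$. It is *monotone* if $r\subseteq s$ implies $Er\subseteq Es$. Extensions correspond bijectively to distributive laws of the functor $F$ over the powerset monad (see [4, §2]). We work with extensions throughout.

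Following [4], call $F$ *elementwise bounded* if for every set $X$ there is a set $K$, with at least two elements, that has the following property:

> Every $t\in F(X\times K)$ lies in the image of $Fi$ for some inclusion $i\colon A\hookrightarrow X\times K$ such that $A$ contains no whole fibre $\{x\}\times K$.

Examples are the $\lambda$-accessible functors (take $K=\lambda$ and $|A|<\lambda$) and the functors preserving binary coproducts (take $K=\{0,1\}$ and $A=X\times\{0\}$ or $X\times\{1\}$).

The main theorem of [4] is the following, where $^\circ$ denotes the converse of a relation.

**Theorem 1.** *An elementwise bounded functor $F$ has an extension if and only if it preserves weak pullbacks. In that case the extension is unique. It is the Barr extension, given for functions $f,g$ with a common domain by*
$$E(gf^\circ)=Fg\,(Ff)^\circ. \tag{1}$$

### Previous work

Formula (1) defines an extension exactly when $F$ preserves weak pullbacks. This goes back to Barr [1] and Trnková [6]. Carboni, Kelly and Wood [3] showed that every *monotone* extension is given by (1); see also the survey [5]. Without monotonicity, uniqueness can fail [2, 4]. The content of Theorem 1 is therefore that elementwise boundedness forces monotonicity.

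The only earlier proof I know is that of [4, §3]. Besides citing the Barr–Trnková theorem, it uses four lemmas:

1. a lemma on the action of an extension on converses of injections and surjections;
2. an equivalence of six conditions characterizing monotonicity, through which the proof follows a chain of five implications;
3. an inequality between $Fe$ and a join of relations indexed by factorizations of the codiagonal $\nabla\colon X+X\to X$;
4. a lemma showing that elementwise boundedness makes this inequality an equality for a suitable surjection $e$.

A final argument derives from the fourth lemma that $F\rho_1\subseteq E(\nabla^\circ)$, where $\rho_1$ is the first coproduct injection. This is one of the six conditions.

### What is new

The contribution is Step 1 in Section 2, which proves $Er\subseteq Es$ for arbitrary $r\subseteq s$ directly, in one paragraph. All four lemmas become unnecessary, as do codiagonals, joins over factorizations, and the separate treatment of injections and surjections.

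From [4] I keep the aim of proving monotonicity, and the idea of passing to $X\times K$ and separating a support from its complement. The change is to choose the element of $F(X\times K)$ as a witness for a given pair in $Er$, and then to enlarge the relation itself on the copies that this witness does not use. Steps 2 and 3 are the classical arguments [1, 3, 5], written out so that the proof rests on no cited result.

Two by-products follow. Neither is needed for Theorem 1.

- Section 3 gives a shorter proof of the classification of the extensions of the powerset functor [4, §4].
- Section 4 carries Steps 1 and 2 over to quantale-valued relations, a setting proposed for future work in [4]. To my knowledge the resulting statement is new.

## 2. Proof of Theorem 1

### Notation

For a relation $r\colon X\nrightarrow Y$, put $r\langle x\rangle=\{y:(x,y)\in r\}$ and $r[A]=\bigcup_{x\in A}r\langle x\rangle$. The composite $sr$ means first $r$, then $s$. As usual, we assume the axiom of choice.

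Every relation is $gf^\circ$, where $f,g$ are its two projections. Every function $f$ satisfies
$$\mathrm{id}\subseteq f^\circ f,\qquad ff^\circ\subseteq\mathrm{id}, \tag{2}$$
and $ff^\circ=\mathrm{id}$ if $f$ is surjective.

Functions $B\xleftarrow{m}W\xrightarrow{n}C$ and $B\xrightarrow{f}D\xleftarrow{g}C$ form a weak pullback square exactly when the pairs $(m(w),n(w))$ are precisely the pairs $(b,c)$ with $f(b)=g(c)$. In relational notation this reads
$$nm^\circ=g^\circ f. \tag{3}$$

### Step 1. Every extension $E$ of an elementwise bounded functor is monotone

Let $r\subseteq s\colon X\nrightarrow Y$ and $(a,b)\in Er$. Take $K$ as in the definition, and let $p\colon X\times K\to X$ be the projection. Since $pp^\circ=\mathrm{id}$, we have $Er=E(rp)\,E(p^\circ)$. So there is $t\in F(X\times K)$ with
$$(a,t)\in E(p^\circ)\qquad\text{and}\qquad(t,b)\in E(rp).$$
Write $t=Fi(t')$, where $i\colon A\hookrightarrow X\times K$ and $A$ contains no whole fibre. Define $u\colon X\times K\nrightarrow Y$ by
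$$u\langle x,k\rangle=\begin{cases}r\langle x\rangle&\text{if }(x,k)\in A,\\ s\langle x\rangle&\text{otherwise.}\end{cases}$$
Then $ui=rpi$, so
$$Eu\langle t\rangle=E(ui)\langle t'\rangle=E(rpi)\langle t'\rangle=E(rp)\langle t\rangle\ni b.$$
Also $up^\circ=s$, because $r\subseteq s$ and every fibre has a point outside $A$. Hence $(a,b)\in Eu\,E(p^\circ)=Es$.

### Step 2. A monotone extension satisfies (1), and forces $F$ to preserve weak pullbacks

Applying $E$ to (2) gives $\mathrm{id}\subseteq E(f^\circ)\,Ff$ and $Ff\,E(f^\circ)\subseteq\mathrm{id}$. Together with (2) for the function $Ff$, this yields
$$E(f^\circ)\subseteq(Ff)^\circ\,Ff\,E(f^\circ)\subseteq(Ff)^\circ\subseteq E(f^\circ)\,Ff\,(Ff)^\circ\subseteq E(f^\circ).$$
So $E(f^\circ)=(Ff)^\circ$, which proves (1) and hence uniqueness. Applying $E$ to (3) now gives $Fn\,(Fm)^\circ=(Fg)^\circ\,Ff$. Thus $F$ preserves weak pullbacks.

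### Step 3. If $F$ preserves weak pullbacks, then (1) defines an extension

For a relation $r$ with projections $r_1,r_2$, put $Er=Fr_2\,(Fr_1)^\circ$. If $r=gf^\circ$ is any factorization, then $e\colon z\mapsto(f(z),g(z))$ is a surjection onto $r$. It has a section, so $Fe$ is surjective, and
$$Fg\,(Ff)^\circ=Fr_2\,Fe\,(Fe)^\circ\,(Fr_1)^\circ=Er.$$
Thus (1) holds. Taking $f=\mathrm{id}$ gives $Eg=Fg$ for all functions $g$, including identities.

Given composable relations $r=fh^\circ$ and $s=lg^\circ$, let $m,n$ be the pullback of $f,g$. By (3), $sr=(ln)(hm)^\circ$. Since $F$ sends this pullback to a weak pullback,
$$E(sr)=Fl\,Fn\,(Fm)^\circ\,(Fh)^\circ=Fl\,(Fg)^\circ\,Ff\,(Fh)^\circ=Es\,Er.$$
This completes the proof of Theorem 1. ∎

## 3. The powerset functor

The powerset functor $P$ is not elementwise bounded. Its extensions are classified in [4, §4] by an argument that starts from seven candidate values of a distributive law at $\{\{0,1\},\{2\}\}$. Here a two-copy version of Step 1, in part (b) below, leaves only two cases.

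**Theorem 2** ([4]). *The functor $P$ has exactly three extensions:*

1. *the Barr extension;*
2. *the image extension, $Er\langle A\rangle=\{r[A]\}$;*
3. *the restricted image extension, which agrees with the image extension except that $Er\langle A\rangle=\varnothing$ when $A\ne\varnothing=r[A]$.*

*Proof.* The functor $P$ preserves weak pullbacks: in the situation of (3), if $f[U]=g[V]$, then $m^{-1}[U]\cap n^{-1}[V]$ has images $U$ and $V$. So the Barr extension exists by Step 3.

The other two assignments agree with $P$ on functions. They preserve composition because $(sr)[A]=s[r[A]]$ and because $s[r[A]]\neq\varnothing$ implies $r[A]\neq\varnothing$. They differ from the Barr extension on the full relation $1\nrightarrow2$, and from each other on the empty relation $1\nrightarrow1$. Here $1$ and $2$ denote sets with one and two elements.

Now let $E$ be any extension of $P$. A relation $r\colon X\nrightarrow Y$ is the function $x\mapsto r\langle x\rangle$ followed by the relation ${\ni_Y}\colon PY\nrightarrow Y$. Writing $\delta_Y\mathcal A=E(\ni_Y)\langle\mathcal A\rangle$, we get
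$$Er\langle A\rangle=\delta_Y\{r\langle x\rangle:x\in A\}. \tag{4}$$
In particular, $Er\langle\varnothing\rangle=E(\mathrm{id}_Y)\langle\varnothing\rangle=\{\varnothing\}$.

**(a) When $Er\langle A\rangle$ is empty.** Let $c\colon Y\to1$ be the unique function. Since $E(cr)=Pc\,Er$ and $Pc$ is a function, $Er\langle A\rangle$ is empty exactly when $E(cr)\langle A\rangle$ is. By (4), the latter set equals

- $Ec\langle A\rangle\neq\varnothing$, if none of the sets $r\langle x\rangle$ with $x\in A$ is empty;
- $M:=\delta_1\{\varnothing,1\}$, if some but not all of them are empty;
- $N:=\delta_1\{\varnothing\}$, if $A\ne\varnothing$ and all of them are empty.

**(b) For a partial function $g\colon X\nrightarrow Y$ we have $Eg\langle A\rangle\subseteq\{g[A]\}$.** If $g[A]=\varnothing$, then by (4) we may replace $g$ by the empty relation. This factors through the function $\varnothing\to Y$, so the claim follows from $P\varnothing=\{\varnothing\}$.

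Otherwise, extend $g$ to a function $f$ with $f[A]=g[A]$, and let $p\colon X\times2\to X$ be the projection. Since $Pp\,E(p^\circ)=\mathrm{id}$, there is $T\in E(p^\circ)\langle A\rangle$ with $p[T]=A$. Mark one point of $T$ above each $x\in A$. Put $u\langle x,k\rangle=g\langle x\rangle$ at marked points, and $u\langle x,k\rangle=f\langle x\rangle$ at all other points of $X\times 2$. Then $up^\circ=f$.

The sets $u\langle z\rangle$ with $z\in T$ are exactly the sets $g\langle x\rangle$ with $x\in A$. Indeed, the marked points supply all of the latter, and the unmarked points of $T$ add nothing new because $f[A]=g[A]$. By (4),
$$Eg\langle A\rangle=Eu\langle T\rangle\subseteq E(up^\circ)\langle A\rangle=\{f[A]\}=\{g[A]\}.$$

**(c) The case $M=\varnothing$.** Let $o\colon1\nrightarrow1$ be the empty relation. By (4),
$$N=E(o\,{\ni_1})\langle\{\varnothing,1\}\rangle=(Eo)[M]=\varnothing.$$
Consider a relation $d\subseteq\mathrm{id}$. If $d$ is defined on all of $A$, then $Ed\langle A\rangle=\{A\}$ by (4). Otherwise $Ed\langle A\rangle=\varnothing$ by (a). Hence $Ed\subseteq\mathrm{id}$.

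Now let $r\subseteq s$, and let $f,g$ be the projections of $s$. Then $r=gdf^\circ$, where $d$ is the identity of the set $s$ restricted to its subset $r$. So $Er\subseteq Eg\,E(f^\circ)=Es$. Thus $E$ is monotone, and it is the Barr extension by Step 2.

**(d) The case $M\ne\varnothing$.** By (a), $Er\langle A\rangle\ne\varnothing$ whenever $r[A]\ne\varnothing$. With (b), this gives
$$Eg\langle A\rangle=\{g[A]\}\quad\text{for partial functions $g$ with }g[A]\ne\varnothing. \tag{5}$$
Let $r\colon X\nrightarrow Y$, $A\ne\varnothing$ and $B\in Er\langle A\rangle$. We show that $B=r[A]$.

Adjoin a new point $*$, writing $X^+=X\cup\{*\}$ and $r^+=r\cup\{(*,*)\}$. Let $d_X\colon X^+\nrightarrow X$ be the identity on $X$, undefined at $*$. Then $rd_X=d_Yr^+$, and $Ed_X\langle A^+\rangle=\{A\}$ by (5). So there is $C\in E(r^+)\langle A^+\rangle$ with $B\in Ed_Y\langle C\rangle$. By (b), $B=C\cap Y$.

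For every relation $h\colon Y\nrightarrow1$, both $h^+$ and $h^+r^+=(hr)^+$ are partial functions. By (b),
$$E(h^+)\langle C\rangle\subseteq E((hr)^+)\langle A^+\rangle\subseteq\{(h[r[A]])^+\}.$$
Taking for $h$ the function $c$ shows that $*\in C$, so $C=B^+$. For arbitrary $h$, the left-hand side is then $\{(h[B])^+\}$ by (5). Thus $h[B]=h[r[A]]$ for all $h\colon Y\nrightarrow1$. Letting $h$ be defined at a single point of $Y$ gives $B=r[A]$.

Therefore $Er\langle A\rangle\subseteq\{r[A]\}$ for all $r$ and $A$. By (a), $E$ is the image extension if $N\ne\varnothing$, and the restricted image extension if $N=\varnothing$. ∎

## 4. Quantale-valued relations

The proof of monotonicity in [4] writes arbitrary relations as spans of functions, which is impossible for general quantitative relations. Step 1 does not use spans, and so it carries over.

Let $(V,\otimes,e)$ be a unital quantale with $e\ne\bot$. That is, $V$ is a complete lattice with a monoid operation that preserves arbitrary joins in each variable. A *$V$-relation* $X\nrightarrow Y$ is a function $X\times Y\to V$. These are ordered pointwise and composed by
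$$(sr)(x,z)=\bigvee_y r(x,y)\otimes s(y,z).$$
Ordinary relations embed as the $\{\bot,e\}$-valued ones. A *$V$-extension* of $F$ is an endofunctor $E$ of the category of $V$-relations with $EX=FX$ and $Ef=Ff$ for all sets $X$ and functions $f$.

**Proposition 3.** *Let $E$ be a $V$-extension of an elementwise bounded functor $F$. Then $E$ is monotone, $E$ is given by (1) on ordinary relations, and $F$ preserves weak pullbacks.*

*Proof.* Let $r\le s\colon X\nrightarrow Y$, and take $K$ and $p$ as in Step 1. For each $t\in F(X\times K)$, choose $A$ as there. Let $u_t((x,k),y)$ be $r(x,y)$ if $(x,k)\in A$, and $s(x,y)$ otherwise. As before, $u_tp^\circ=s$, and $u_ti=rpi$ implies $Eu_t(t,b)=E(rp)(t,b)$ for all $b$. Hence
$$E(p^\circ)(a,t)\otimes E(rp)(t,b)=E(p^\circ)(a,t)\otimes Eu_t(t,b)\le E(u_tp^\circ)(a,b)=Es(a,b).$$
Taking the join over $t$ gives $Er(a,b)\le Es(a,b)$. Step 2 now applies verbatim, with $\le$ in place of $\subseteq$. ∎

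Uniqueness on all $V$-relations fails in general. For $V=([0,1],\cdot,1)$, the identity functor is extended both by $r\mapsto r$ and by pointwise squaring.
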